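\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Loop homology of Stiefel manifolds]{Batalin-Vilkovisky algebra structure on the loop homology of real, complex and quaternionic Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Batalin-Vilkovisky (BV) algebra structure on the loop homology of every simply connected Stiefel manifold over every field, and more generally over every commutative ring over which the homology of the manifold is free. The main case is that of real Stiefel manifolds in characteristic $2$. There the loop homology is a tensor product of explicit BV algebras, one for each generator of the cohomology ring, with the $2$-sphere as the only exception. In the other cases it is the loop homology of a product of spheres, by a splitting theorem for bundles over homogeneous spaces.
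\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed oriented $d$-manifold $M$, the loop product and the rotation of loops make $\HH_*(LM)=H_{*+d}(LM)$ a Batalin-Vilkovisky (BV) algebra \cite{CS}. Tamanoi \cite{T1} computed this algebra over $\Z$ for complex Stiefel manifolds and identified its bracket with the Poisson bracket of an odd symplectic form. For $\SU(n)$ he deduced that over $\mathbb Q$ it is the loop homology of a product of spheres. Here we treat all simply connected Stiefel manifolds:
\[
V_{n,m}=\SO(n)/\SO(m)\ \ (m\ge2),\qquad \SU(n)/\SU(m)\ \ (m\ge1),\qquad \Sp(n)/\Sp(m)\ \ (m\ge0),
\]
where $m<n$. The remaining Stiefel manifolds are Lie groups, and Hepworth \cite{H1} has given a formula for the BV algebra of any compact Lie group.

Menichi \cite{M1} computed the BV algebras of spheres. In characteristic $0$ the BV algebra of a simply connected manifold is described by F\'elix and Thomas \cite{FT2}. Recently Mukilraj \cite{Mu} proved that the splitting into spheres holds over a ring $R$ for every simply connected compact Lie group whose $R$-homology is exterior on odd primitives. Less is known for real Stiefel manifolds. Chataur and Le Borgne \cite{CL} found the integral loop product for $n-m=2$. Over $\F$, and in the range $n-m\le\min(4,m)$, Kuribayashi \cite{K} found an associated graded BV algebra, and Kuribayashi, Menichi and Naito \cite{KMN} found the loop product. The difficulty at the prime $2$ is that the cohomology ring need not be exterior, and that $H_*(\Omega V_{n,m})$ has generators of odd degree. These do not come from $\Omega\SO(n)$, so the answer cannot be projected down from the group as in \cite{T1}.

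To state the result in this case, let
\[
S=\{\,i\mid m\le i<n,\ \text{and $i$ is odd or } i<2m\,\},
\]
and let $h_i$ be the least power of $2$ with $ih_i\ge n$. Then
\[
H^*(V_{n,m};\F)=\bigotimes_{i\in S}\F[y_i]/(y_i^{h_i}),\qquad y_i\in H^i. \tag{1-1}
\]
For a power $h\ge2$ of $2$, define a BV algebra
\[
\mathbb M(i,h)=\begin{cases}\F[\alpha,\mu]/(\alpha^2)&\text{if }h=2,\\ \F[\alpha,\mu,\nu]/(\alpha^h,\mu^2)&\text{if }h\ge4,\end{cases}
\qquad \Delta=\frac{\partial^2}{\partial\alpha\,\partial\mu},
\]
with $|\alpha|=-i$, $|\mu|=i-1$ and $|\nu|=ih-2$.

\begin{stmt}{Theorem A}
Let $2\le m<n$ and $(n,m)\ne(3,2)$. Then, as BV algebras,
\[
\HH_*(LV_{n,m};\F)\cong\bigotimes_{i\in S}\mathbb M(i,h_i).
\]
In particular the loop bracket is the Poisson bracket of the odd symplectic form $\sum_i d\alpha_i\wedge d\mu_i$, and the $\nu_i$ are central for it.
\end{stmt}

The exception is necessary: $V_{3,2}=S^2$, and Menichi \cite{M1} computed $\HH_*(LS^2;\F)$ and proved that it is not isomorphic to $\mathbb M(2,2)$. The right hand side in Theorem A is the Hochschild cohomology of the Frobenius algebra (1-1), by \cite{M1,Y,LZ}. So the discrepancy which Menichi discovered for $S^2$ occurs for no other $V_{n,m}$. Our proofs do not use this interpretation.

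The other cases follow from a theorem on fibre bundles. For odd $d\ge3$ and a commutative ring $R$, let $\mathbb S(d)=\Lambda_R(\alpha)\otimes R[\mu]$, with $|\alpha|=-d$, $|\mu|=d-1$, $\Delta(\mu^k)=0$ and $\Delta(\alpha\mu^k)=k\mu^{k-1}$. This is $\HH_*(LS^d;R)$ \cite{T1,M1}.

\begin{stmt}{Theorem B}
Let $(G,H)$ be $(\SU(n),\SU(m))$ or $(\Sp(n),\Sp(m))$, with $R$ arbitrary, or $(\Spin(n),\Spin(m))$, with $m\ge3$ odd and $\frac12\in R$. Let $d_1,\dots,d_s$ be the degrees of the generators of the exterior algebra $H^*(G/H;R)$. For every closed oriented manifold $F$ with a smooth $H$-action, there is an isomorphism of BV algebras
\[
\HH_*\bigl(L(G\times_HF);R\bigr)\cong\mathbb S(d_1)\otimes\dots\otimes\mathbb S(d_s)\otimes\HH_*(LF;R).
\]
\end{stmt}

When $H$ is trivial and $F$ is a point, this is a case of Mukilraj's theorem.

\begin{stmt}{Corollary C}
The BV algebra $\HH_*(LV;R)$ is isomorphic to $\HH_*(L\Pi;R)$ in the following cases.
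\begin{enumerate}
\item $V=\SU(n)/\SU(m)$, $\Pi=\prod_{m\le j<n}S^{2j+1}$, and $R$ is arbitrary.
\item $V=\Sp(n)/\Sp(m)$, $\Pi=\prod_{m\le j<n}S^{4j+3}$, and $R$ is arbitrary.
\item $V=V_{n,m}$ and $\frac12\in R$. Here $\Pi$ is $\prod_{m<2j<n}S^{4j-1}$, multiplied by $S^m$ if $m$ is even and by $S^{n-1}$ if $n$ is even.
\item $V=V_{n,m}$ with $n$ even and $m\le n-2$, $\Pi=S^{n-1}\times V_{n-1,m}$, and $R$ is arbitrary.
\end{enumerate}
\end{stmt}

\begin{stmt}{Corollary D}
Let $V$ be a simply connected Stiefel manifold and $R$ a commutative ring over which $H_*(V;R)$ is free, for example any field. Then $\HH_*(LV;R)$ is either the loop homology of a product of spheres, or the BV algebra of Theorem A tensored with $R$.
\end{stmt}

One case is not settled here. It is that of a real Stiefel manifold with torsion, over a ring such as $\Z$ in which $2$ is neither zero nor invertible. Corollary C(4) reduces that problem to odd $n$.

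The proof of Theorem A rests on parity. We find commuting square zero derivations of the loop homology whose common kernel lies in even degrees. This forces most brackets to vanish, and it lets us treat the odd generators as vector fields on that kernel, with $\Delta$ as a divergence in the manner of Koszul \cite{Ko}. The theorem then follows by choosing coordinates with the correct Jacobian.

Section 2 collects formulas for group actions on loop homology, and section 3 proves Theorem B and Corollary C. In section 4 we compute the mod $2$ homology of $\Omega V_{n,m}$ and $LV_{n,m}$. Section 5 constructs the odd generators and determines $\Delta$ on them. Section 6 proves Theorem A and Corollary D.

\section{Lie group actions on loop homology}

Let $M$ be a closed oriented manifold and $\HH=\HH_*(LM;R)$. The loop product is written by juxtaposition, and the bracket is defined by
\[
\Delta(vw)=\Delta(v)w+(-1)^{|v|}v\Delta(w)+(-1)^{|v|}\{v,w\}. \tag{2-1}
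\]
The bracket is a derivation in each variable and satisfies the Jacobi identity, and $\Delta$ is a derivation of the bracket. We write $\ad(v)=\{v,\ \}$. An algebra map between BV algebras commutes with $\Delta$ if it respects $\Delta$ and the bracket on a set of generators.

Constant loops and Poincar\'e duality make $H^*(M)$ a subalgebra of $\HH$ on which $\Delta$ vanishes, with $H^i(M)$ in degree $-i$. For $y\in H^i(M)$, let $dy\in H^{i-1}(LM)$ be obtained by pulling back to $S^1\times LM$ and taking the slant product with $[S^1]$. Its restriction to $\Omega M$ is the cohomology suspension $\sigma^*y$. By \cite[Theorem C]{T2},
\[
yw=y\cap w,\qquad \{y,w\}=\pm\,dy\cap w\qquad(w\in\HH). \tag{2-2}
\]

Let a compact connected Lie group $G$ act smoothly on $M$, and suppose that $H_*(G)$ and its submodule of odd primitives are free, the latter with basis $\{p_j\}$. The Pontrjagin ring $H_*(LG)$, and its subrings $H_*(G)$ and $H_*(\Omega G)$, act on $\HH$. We write this action with a dot, and put $\bar e=e\cdot1$ for $e\in H_*(\Omega G)$. Coproducts are written $\sum x'\otimes x''$. The ring $H_*(\Omega G)$ is commutative and lies in even degrees, and the homology suspension $\sigma_*$ maps it to the odd primitives. The formula
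\[
\sum e'\otimes\sigma_*e''=\sum_jD_je\otimes p_j
\]
defines derivations $D_j$ of $H_*(\Omega G)$. By \cite[Theorem 1]{H1}, the circle action on $H_*(LG)$ satisfies $\Delta e=\sum_j(D_je)p_j$. The next lemma goes back to \cite{FT1,H2,M2}.

\begin{stmt}{Lemma 2-1}
\textup{(1)} For $x\in H_*(G)$ we have, with Koszul signs,
\[
x\cdot(vw)=\sum\pm(x'\cdot v)(x''\cdot w),\quad x\cdot\{v,w\}=\sum\pm\{x'\cdot v,x''\cdot w\},\quad \Delta(x\cdot w)=\pm x\cdot\Delta w.
\]
If $x$ has positive degree, then $x\cdot1=0$.

\textup{(2)} For $e\in H_*(\Omega G)$ we have $e\cdot w=\bar ew$, $\Delta\bar e=0$, $p_j\cdot\bar e=0$, and
\[
\{\bar e,w\}=\sum_j\overline{D_je}\,(p_j\cdot w). \tag{2-3}
\]
\end{stmt}

\begin{proof}
(1) The Thom collapse and the concatenation which define the loop product are $G$-equivariant, and the $G$-action commutes with rotation. The formula for the bracket follows from (2-1). The last claim holds because $1=[M]$ has top degree in $H_*(M)$.

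(2) For $\omega\in\Omega G$ and $\gamma\in LM$, the loop $\omega(t)\gamma(t)$ is naturally homotopic to the concatenation of $\omega(t)\gamma(0)$ with $\gamma$. This gives $e\cdot w=\bar ew$. Since $LG\times LM\to LM$ is $S^1$-equivariant,
\[
\Delta(e\cdot w)=\sum_j(D_je)\cdot p_j\cdot w+e\cdot\Delta w.
\]
Taking $w=1$ gives $\Delta\bar e=0$, and then (2-1) gives (2-3). The commutator of $p_j$ and $e$ in $H_*(LG)$ is the adjoint action of $p_j$ on $e$. This is an odd degree class in $H_*(\Omega G)$, so it vanishes. Hence $p_j\cdot\bar e=e\cdot p_j\cdot1=0$.
\end{proof}

\begin{stmt}{Lemma 2-2}
Let $W$ be a graded commutative algebra with odd elements $\eta_1,\dots,\eta_s$ and anticommuting odd derivations $q_1,\dots,q_s$, such that $q_i^2=0$ and $q_i\eta_j=\delta_{ij}$. Let $W^q=\bigcap\ker q_i$. Then $W$ is a free $W^q$-module on the square free monomials in the $\eta_i$, and $\pi=\prod_i(1-\eta_iq_i)$ is a projection onto $W^q$. If all $\eta_i^2=0$, then $\pi$ is a ring map with kernel $(\eta_1,\dots,\eta_s)$.
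\end{stmt}

\begin{proof}
For $s=1$, write $w=(w-\eta qw)+\eta\,qw$. Both $w-\eta qw$ and $qw$ lie in $\ker q$. If $v+\eta v'=0$ with $v,v'\in\ker q$, then applying $q$ gives $v'=0$. For general $s$, the remaining $\eta_i$ and $q_i$ preserve $\ker q_1$, and we use induction. If all $\eta_i^2=0$, then $\pi$ kills the ideal $(\eta_1,\dots,\eta_s)$, which is complementary to the subring $W^q$.
\end{proof}

We also use the following consequence of the bar spectral sequence. Let $\Gamma\to\Gamma/\Gamma'$ be a principal bundle of groups, with $H_*(\Gamma')$ free over $R$ and $H_*(\Gamma)$ free over $H_*(\Gamma')$. For a $\Gamma'$-space $Y$,
\[
H_*(\Gamma\times_{\Gamma'}Y)=H_*(\Gamma)\otimes_{H_*(\Gamma')}H_*(Y). \tag{2-4}
\]

\section{BV algebra structure for bundles over homogeneous spaces}

Let $G,H,R,F$ be as in Theorem B, and let $M=G\times_HF$. It is classical \cite{MT} that $H_*(G)=\Lambda(p_j)$ and $H_*(\Omega G)=R[e_j]$ with $\sigma_*e_j=p_j$. The generators can be chosen so that a subset of them generates $H_*(H)$ and $H_*(\Omega H)$. Number the remaining generators $1,\dots,s$, so that $|p_j|=d_j$ and $d_1\le\dots\le d_s$.

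The generators which come from $H$ act trivially on $H_*(G/H)$. With suitable signs, the Poincar\'e duals $y_j$ of the classes $p_1\cdots\widehat{p_j}\cdots p_s$ satisfy $y_j^2=0$ and $p_l\cdot y_j=\delta_{lj}$ for $l,j\le s$. We pull the $y_j$ back to $M$.

\begin{stmt}{Lemma 3-1}
There is a BV subalgebra $K\subset\HH$, isomorphic to $\HH_*(LF)$, such that $\{y_j,K\}=0$ for all $j$ and, as an algebra,
\[
\HH=\Lambda(y_1,\dots,y_s)\otimes R[\bar e_1,\dots,\bar e_s]\otimes K.
\]
\end{stmt}

\begin{proof}
Let $L^vM=G\times_HLF$ be the space of loops which lie in a fibre of $M\to G/H$. Since $H$ is connected, $LM=LG\times_{LH}LF$. The ring $H_*(LG)=H_*(\Omega G)\otimes H_*(G)$ is graded commutative, by the proof of Lemma 2-1. So (2-4) gives
\[
H_*(L^vM)=\bigoplus_Ip_I\cdot H_*(LF),\qquad H_*(LM)=\bigoplus_{I,J}e^Jp_I\cdot H_*(LF),
\]
where $p_I$ and $e^J$ run over the monomials in the generators numbered $1,\dots,s$. Thus $W=\HH_*(L^vM)$ embeds in $\HH$, and $\HH=R[\bar e_1,\dots,\bar e_s]\otimes W$. As $L^vM$ is closed under concatenation and rotation, $W$ is a BV subalgebra. It contains the $y_j$. The class $dy_j$ vanishes on $L^vM$, so $\{y_j,W\}=0$ by (2-2).

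Let $K\subset W$ be the common kernel of $p_1,\dots,p_s$. It is a BV subalgebra, it equals $p_1\cdots p_s\cdot H_*(LF)$, and $W=\Lambda(y_1,\dots,y_s)\otimes K$ by Lemma 2-2. Intersection with the fibre $LF$ of $L^vM\to G/H$ is an algebra map $W\to\HH_*(LF)$ \cite[Theorem 8]{GS}. It sends $p_1\cdots p_s\cdot w$ to $\pm w$, because $p_1\cdots p_s$ projects to a fundamental class of $G/H$. So it is bijective on $K$. It commutes with $\Delta$ up to an overall sign, since $L^vM\to G/H$ is rotation invariant. That sign can be removed by the algebra automorphism $w\mapsto(-1)^{|w|}w$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $T_{jl}=D_je_l$ for $1\le j,l\le s$. This element has degree $d_l-d_j$, and equals $\delta_{jl}$ if $d_l\le d_j$. So $T$ is upper unitriangular, as in \cite[Proposition 4-2]{T1}. Let $N=T^{-1}$ and put
\[
\xi_i=\sum_{j\ge i}\bar N_{ij}\,y_j,\qquad q_l=\ad(\bar e_l).
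\]
Then $\xi_i^2=0$. By (2-3), $q_ly_j=\bar T_{jl}$ and $q_l\xi_i=\delta_{il}$, and the $q_l$ anticommute and have square zero.

We have $\Delta\xi_i=\sum_j\overline{D_jN_{ij}}=0$, because each $D_jN_{ij}$ has negative degree $1-d_i$. The bracket $\{\xi_i,\xi_j\}$ is a linear combination of the $\xi_l$ with coefficients in the image of $H_*(\Omega G)$. By the Jacobi identity it is killed by every $q_l$, so it is zero. Hence $\alpha\mapsto\xi_i$, $\mu\mapsto\bar e_i$ defines a BV map $\bigotimes_i\mathbb S(d_i)\to\HH$.

Let $I=(\xi_1,\dots,\xi_s)=(y_1,\dots,y_s)$, and let $\pi:\HH\to\HH^q$ be the ring map with kernel $I$ given by Lemma 2-2. We claim that for $z\in K$,
\[
\{\xi_i,\pi z\}=0,\qquad\Delta\pi z=\pi\Delta z. \tag{3-1}
\]
By Lemma 3-1,
\[
\{\xi_i,z\}=\sum_{j>i}\pm\{\bar N_{ij},z\}\,y_j\in I. \tag{3-2}
\]
The derivation $\ad(\xi_i)$ preserves $I$ and $\HH^q$, so it commutes with $\pi$. This proves the first identity.

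For the second, note that $z-\pi z\equiv\sum_i\xi_i\,q_iz$ modulo $I^2$, and that $\Delta(I^2)\subset I$. Therefore
\[
\Delta(z-\pi z)\equiv\sum_i\pm\{\xi_i,q_iz\}=\sum_i\pm q_i\{\xi_i,z\}\pmod I.
\]
Each term on the right lies in $I$, by (3-2) and the fact that $q_iy_j=0$ for $j>i$. Since $\Delta$ preserves $\HH^q$, we get $\Delta\pi z=\pi\Delta\pi z=\pi\Delta z$.

By (3-1), the map $\bigotimes_i\mathbb S(d_i)\otimes K\to\HH$ which is $\pi$ on $K$ is a BV map. It is bijective, because $\HH=\Lambda(\xi_1,\dots,\xi_s)\otimes\HH^q$ and $\HH^q\cong\HH/I=R[\bar e_1,\dots,\bar e_s]\otimes K$.
\end{proof}

\begin{proof}[Proof of Corollary C]
The right hand side in Theorem B is the loop homology of $S^{d_1}\times\dots\times S^{d_s}\times F$, by the K\"unneth theorem. For (1), (2), and (3) with $m$ odd, take $F$ to be a point. For (3) with $m$ even, use $V_{n,m}=\Spin(n)\times_{\Spin(m+1)}S^m$. For (4), write $n=2r$. The group $\SU(r)$ is transitive on $S^{n-1}$, so $V_{n,m}=\SU(r)\times_{\SU(r-1)}V_{n-1,m}$.
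\end{proof}

\section{Mod $2$ homology of based and free loops on real Stiefel manifolds}

From now on the coefficients are $\F$. We fix $2\le m<n$ and write
\[
G=\SO(n),\quad H=\SO(m),\quad V=G/H,\quad A=H^*(V),\quad B=H_*(\Omega V).
\]
Let $E$ and $O$ be the sets of even and of odd elements of $S$.

We recall the following from \cite{MT}. The ring $H_*(G)$ is exterior on the classes $x_j=[\mathbb{RP}^j]$, $0<j<n$. The coproduct of $x_j$ is $\sum_lx_l\otimes x_{j-l}$, and the $x_j$ with $j<m$ generate $H_*(H)$. The ring $H^*(G)$ has a simple system of primitive generators $y_j=\sigma^*w_{j+1}$, $0<j<n$, with $\langle y_j,x_j\rangle=1$ and $Sq^ly_j=\binom jly_{j+l}$. Here $y_j=0$ for $j\ge n$. The subring $A$ is generated by the $y_j$ with $j\ge m$.

The primitives of $H_*(G)$ have a basis $p_l$, for odd $l<n$, with $\langle y_l,p_l\rangle=1$. Thus $D_l$ is the cap product with $\sigma^*y_l$. Since $y_j$ is primitive, in $\HH=\HH_*(LV)$ we have
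\[
x\cdot y_j=\langle y_j,x\rangle\qquad\text{for }x\in H_{>0}(G). \tag{4-1}
\]
We call a class \emph{invariant} if it is killed by $H_{>0}(G)$, and \emph{$H$-invariant} if it is killed by $H_{>0}(H)$.

The Eilenberg-Moore spectral sequence is a natural spectral sequence of Hopf algebras converging to $B$, and its second filtration is the kernel of $\sigma_*$ in positive degrees \cite{Sm}. By (1-1), its $E_2$-term is
\[
\Ext_A(\F,\F)=\bigotimes_{h_i=2}\F[a_i]\ \otimes\bigotimes_{h_i>2}\Lambda(a_i)\otimes\F[b_i]. \tag{4-2}
\]
The generator $a_i$ has filtration $1$ and degree $i-1$, and $b_i$ has filtration $2$ and degree $ih_i-2$. If $h_i=2$, put $b_i=a_i^2$. The primitives are spanned by the $a_i$ and the $b_i^{2^t}$, $t\ge0$.

\begin{stmt}{Lemma 4-1}
The spectral sequence collapses. Consequently:
\begin{enumerate}
\item The Poincar\'e series of $B$ is $\prod_{i\in S}(1+t^{i-1})/(1-t^{ih_i-2})$.
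\item A primitive of degree less than $n-2$ with zero suspension is zero.
\item In positive degrees at most $2m-2$ the map $\sigma_*$ is injective on $B$, except that for $n\le2m$ its kernel is spanned by $a_m^2\ne0$.
\end{enumerate}
\end{stmt}

\begin{proof}
A first nonzero differential sends some generator to a nonzero primitive of filtration at least $3$. Such a primitive has even degree, so the generator is an $a_i$ with $i\in E$. Its image then has degree at most $2m-4$. But filtration $3$ begins in degree $3m-3$ or higher. So there is no such differential. The three statements are read off from (4-2), using $|b_i|\ge n-2$ for (2).
\end{proof}

For $i\in E$, and for $i=m$, we have $i-1<2m-2$. So $B_{i-1}$ is spanned by one primitive class, again denoted $a_i$, and $\langle\sigma^*y_i,a_i\rangle=1$. The group $H$ fixes the base point of $V$, so $H_*(H)$ acts on $B$.

\begin{stmt}{Lemma 4-2}
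\textup{(1)} If $i\in E$ and $h_i>2$, then $a_i$ is $H$-invariant and $a_i^2=0$.

\textup{(2)} We have $x_j\cdot a_m=0$ for $0<j<m-1$, and $x_{m-1}\cdot a_m=a_m^2$.
\end{stmt}

\begin{proof}
(1) For $0<j<m$, the classes $x_j\cdot a_i$ and $a_i^2$ are primitive, of degree at most $2i-2<n-2$. The square has zero suspension because it is decomposable. Also $\sigma_*(x_j\cdot a_i)=x_j\cdot\sigma_*a_i=0$, because $H_*(G)$ is commutative and so $x_j$ acts trivially on $H_*(V)$. Apply Lemma 4-1(2).

(2) The class $a_m$ comes from the sphere $S^m=\SO(m+1)/H$, so we may work in $H_*(\Omega S^m)=\F[a]$. The first claim holds for degree reasons. For $v\in S^{m-1}$, let $\gamma_v$ be the meridian from the base point to its antipode in direction $v$. The map $S^{m-1}\times S^{m-1}\to\Omega S^m$, $(v,w)\mapsto\gamma_v\gamma_w^{-1}$, is $H$-equivariant. It sends $[S^{m-1}\times\mathrm{pt}]$ to $a$ and the fundamental class to $a^2$. Finally, $x_{m-1}\cdot[\mathrm{pt}]=[S^{m-1}]$, so $x_{m-1}\cdot[S^{m-1}\times\mathrm{pt}]$ is the fundamental class.
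\end{proof}

Let $\rho:\HH\to B$ be the ring map given by intersection with the fibre $\Omega V$ \cite{CS}.

\begin{stmt}{Proposition 4-3}
Each $w\in B$ has a unique lift $\lambda(w)\in\HH$ which is killed by $x_m,\dots,x_{n-1}$. In particular an invariant class is determined by its image under $\rho$. For $x\in H_*(H)$ and $m\le j<n$,
\[
x\cdot\lambda(w)=\lambda(x\cdot w),\qquad\{y_j,\lambda(w)\}=\lambda(\sigma^*y_j\cap w).
\]
Multiplication $A\otimes\lambda(B)\to\HH$ is bijective, and $\ker\rho$ is the ideal generated by the $y_i$, $i\in S$.
\end{stmt}

\begin{proof}
Since $LV=G\times_H\Omega V$, formula (2-4) gives $H_*(LV)=\Lambda(x_m,\dots,x_{n-1})\otimes B$. The classes killed by $x_m,\dots,x_{n-1}$ are therefore the classes $\lambda(w)=x_m\cdots x_{n-1}\cdot w$. We have $\rho\lambda(w)=w$, because $x_m\cdots x_{n-1}$ projects to $[V]$.

The first formula holds since $H_*(G)$ is commutative. By (4-1) and Lemma 2-1, $\ad(y_j)$ commutes with the action of $H_*(G)$. By (2-2), $\rho\{y_j,v\}=\sigma^*y_j\cap\rho v$. These two facts give the second formula.

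The multiplicative spectral sequence $A\otimes B\Rightarrow\HH$ of \cite{CJY} collapses by a count of dimensions. This gives the last two claims.
\end{proof}

The generators of even degree come from Bott's generating variety \cite{B}. Let $Q_j$ be the space of oriented $2$-planes in $\mathbb R^j$. It is a quadric in $\mathbb{CP}^{j-1}$, with hyperplane class $c$. Map $Q_n$ to $\Omega G$ by sending a plane $P$ to the loop of rotations of $P$. In $H_{2t}(\Omega G)$, let $s_t$ be the class of the linear subspace $\mathbb{CP}^t\subset Q_{2t+2}$, for $2t+2\le n$, and let $\tau_t$ be the class of $Q_{t+2}$, for $t\le n-2$. Classes with a negative index are zero.

\begin{stmt}{Lemma 4-4}
\textup{(1)} $D_{2d+1}s_t=s_{t-d}$ and $D_{2d+1}\tau_t=\tau_{t-d}$.

\textup{(2)} $\tau_t=0$ if $2t<n-2$. Also $s_0^2=1$, and $s_t^2=0$ if $0<4t<n-2$.
\end{stmt}

\begin{proof}
(1) The rotation loops are the clutching functions of the bundle $(P\otimes_{\mathbb C}\mathcal O(1))\oplus P^\perp$ on $S^2\times Q_n$. If $\iota$ generates $H^2(S^2)$, its total Stiefel-Whitney class is $(1+c+\iota)/(1+c)=1+\iota\sum_dc^d$. So $\sigma^*y_{2d+1}$ restricts to $c^d$, and $D_{2d+1}$ takes $d$ hyperplane sections.

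(2) For $2k<n-2$, the Lefschetz theorem gives $H_{2k}(Q_n)\cong H_{2k}(\mathbb{CP}^{n-1})=\F$. As $Q_{k+2}$ has degree $2$, we get $\tau_k=0$. In the same range $[\mathbb{CP}^k]$ is fixed by reversing the orientation of $P$, which inverts the loop. So the antipode fixes $s_k$, and $\sum_ts_ts_{k-t}=\delta_{k,0}$. For $k=2t$ this sum is $s_t^2$.
\end{proof}

Put
\[
e_{2t}=s_0s_t,\qquad z_j=\sum_{0\le t\le j-n/2}s_t\,\tau_{j-1-t}\quad(n/2\le j<n).
\]
By Lemma 4-4,
\[
e_0=1,\qquad D_le_{2t}=e_{2t+1-l}\ \ (l\ge3),\qquad e_{l-1}^2=0\ \ (l\in O,\ h_l>2). \tag{4-3}
\]
Also $D_lz_j=0$ for every odd $l$, since the Leibniz rule produces the same sum twice. By (2-3), $\bar z_j$ has zero bracket with all of $\HH$.

\begin{stmt}{Proposition 4-5}
The ring $B$ is generated by the classes $a_i$ for $i\in E$, the classes $\rho\bar e_{l-1}$ for $l\in O$, and the classes $\rho\bar z_{ih_i/2}$ for $i\in S$ with $h_i>2$.
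\end{stmt}

\begin{proof}
For $e\in H_*(\Omega G)$, the class $\rho\bar e$ is the image of $e$ in $B$. By (4-3), $\langle\sigma^*y_l,e_{l-1}\rangle=1$, so $\rho\bar e_{l-1}$ represents $a_l$ in (4-2).

Let $h_i>2$ and $j=ih_i/2$. Then $n/2\le j<n$ and $j\notin S$. Since all $D_lz_j$ vanish, $\sigma_*z_j=0$, so $\rho\bar z_j$ has filtration at least $2$. In its degree, $\Ext_A^2$ is spanned by $b_i$ and the products $a_ka_l$ with $k+l=2j$. In each product one index is less than $j$, so the projection $V\to V_{n,j}$ kills these products. By Lemma 4-1 applied to $V_{n,j}$, the class $a_j^2$ is nonzero in the second graded piece of $H_*(\Omega V_{n,j})$. It therefore suffices to show that $z_j$ maps to $a_j^2$, for then $\rho\bar z_j$ represents $b_i$ modulo decomposables.

For $t>0$ the class $\tau_{j-1-t}$ comes from $\Omega\SO(j)$, so $z_j$ and $\tau_{j-1}$ have the same image. This is the image of the top class under the $\SO(j)$-equivariant map $Q_{j+1}/Q_j\to\Omega S^j$.

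A plane $P\not\subset\mathbb R^j$ meets $\mathbb R^j$ in an oriented line. This makes $Q_{j+1}/Q_j$ the Thom space of an equivariant bundle of rank $j-1$ over $S^{j-1}$. The fibre sphere over $v$ parametrizes the circles in $S^j$ through the base point with tangent $v$. Every other point of $S^j$ lies on exactly one of these circles, so the fibre sphere maps to $a_j$. The top class is obtained from the fibre sphere by acting with $x_{j-1}$. By Lemma 4-2(2), with $j$ in place of $m$, it maps to $a_j^2$.
\end{proof}

\section{The BV operator on the generators of odd degree}

For $i\in S$, define an operator on $\HH$ by
\[
q_i=\ad(y_i)\quad(i\in E),\qquad q_i=p_i\cdot(\ )\quad(i\in O).
\]
These operators have odd degree and are derivations of the product and of the bracket. They commute with each other, with $\Delta$, and with $H_*(G)$. They also have square zero. This is clear for $i\in O$. For $i\in E$ it follows from (2-2), since
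\[
(dy_i)^2=Sq^{i-1}dy_i=d(Sq^{i-1}y_i)=i\,dy_{2i-1}=0.
\]
Their common kernel $C$ is a BV subalgebra of $\HH$. It contains $y_i$ for $i\in E$, and it contains every $\bar e$, by Lemma 2-1 and (4-1).

Define elements of odd degree by
\[
\eta_i=y_i\quad(i\in O),\qquad \eta_i=\prod_{l\in O}(1+y_lq_l)\,\lambda(a_i)\quad(i\in E).
\]

\begin{stmt}{Proposition 5-1}
\textup{(1)} We have $q_j\eta_i=\delta_{ij}$ for $i,j\in S$, and $\rho\eta_i=a_i$ for $i\in E$.

\textup{(2)} The algebra $C$ lies in even degrees. Hence $\Delta C=0$ and $\{C,C\}=0$.

\textup{(3)} We have $\{\eta_i,C\}\subset C$ and $\{\eta_i,\eta_j\}=0$, and $\Delta\eta_i$ is invariant.

\textup{(4)} If $i\in E$ and $h_i>2$, then $\eta_i$ is invariant and $\eta_i^2=0$.
\end{stmt}

\begin{proof}
(1) For $i\in O$ use (4-1). Let $i\in E$. Then $q_l\eta_i=0$ for $l\in O$, by Lemma 2-2. For $j\in E$ we have $q_j\lambda(a_i)=\delta_{ij}$, by Proposition 4-3 and the primitivity of $a_i$, and $q_j$ commutes with each $y_lq_l$. Finally $\rho y_l=0$, so $\rho\eta_i=a_i$.

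(2) By Lemma 2-2, the Poincar\'e series of $C$ is that of $\HH$ divided by $\prod_{O}(1+t^{-i})\prod_{E}(1+t^{i-1})$. By Lemma 4-1 and Proposition 4-3, this quotient is
\[
\prod_{\substack{m\le j<n\\ j\text{ even}}}(1+t^{-j})\ \prod_{i\in O}(1+t^{i-1})\ \prod_{i\in S}(1-t^{ih_i-2})^{-1}.
\]
Only even powers of $t$ occur. The operator $\Delta$ and the bracket have degree $1$, so they vanish on $C$.

(3) Each $q_j\eta_i$ is a scalar. So every $q_l$ kills $\{\eta_i,C\}$, $\{\eta_i,\eta_j\}$, and $x\cdot\eta_i$ for $x\in H_{>0}(G)$. Hence these lie in $C$. The class $\{\eta_i,\eta_j\}$ has odd degree, so it is zero. Also $x\cdot\Delta\eta_i=\Delta(x\cdot\eta_i)\in\Delta C=0$.

(4) By Lemma 4-2(1) and Proposition 4-3, $\lambda(a_i)$ is invariant, so it equals $\eta_i$. Then $\eta_i^2$ is invariant and $\rho(\eta_i^2)=a_i^2=0$. So $\eta_i^2=0$.
\end{proof}

The next proposition shows that the classes $\Delta\eta_i$ are the logarithmic derivatives of a single unit.

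\begin{stmt}{Proposition 5-2}
There is an element $u\in C$ of degree $0$, with $u^2=1$ and $\rho u=1$, such that
\[
\{\eta_i,u\}=u\,\Delta\eta_i\qquad(i\in S).
\]
Unless $n$ is $2m-1$ or $2m$, we can take $u=1$.
\end{stmt}

\begin{proof}
For $i\in O$ we have $\Delta\eta_i=0$. Let $i\in E$. The class $\rho\Delta\eta_i$ has degree $i\le2m-2$. Its suspension is detected by $y_{i+1}$, which is $\eta_{i+1}$ or $0$. By Proposition 5-1(3),
\[
\sigma^*y_{i+1}\cap\rho\Delta\eta_i=\rho\{y_{i+1},\Delta\eta_i\}=\rho\Delta\{y_{i+1},\eta_i\}=0.
\]
So the suspension vanishes. Recall that $\Delta\eta_i$ is invariant. By Lemma 4-1(3) and Proposition 4-3, $\Delta\eta_i=0$, with one possible exception. The exception is
\[
i=2m-2<n\le2m,\qquad \Delta\eta_i=z,\qquad\text{where }z=\lambda(a_m^2).
\]
If it does not occur, take $u=1$.

Suppose that it occurs. Then $z$ is invariant. Put $w=\lambda(a_m)$ and $y=y_{2m-2}$. By Lemma 4-2(2) and Proposition 4-3, $x_j\cdot w=\delta_{j,m-1}z$ for $0<j<n$. Lemma 2-1(1) and (4-1) then give
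\[
x_j\cdot w^2=\delta_{j,2m-2}\,z^2=x_j\cdot(yz^2).
\]
So $w^2+yz^2$ is an invariant lift of $a_m^2$, and therefore equals $z$. Since $4m-4\ge n$, we have $y^2=0$. Hence $z^2=w^4$ and $z=w^2+yw^4$.

Put $u=1+yw^2$. Derivations kill squares, so $u\in C$ and $\{\eta_j,u\}=\delta_{j,2m-2}\,w^2$. On the other hand $uz=w^2$. Clearly $u^2=1$ and $\rho u=1$.
\end{proof}

\section{BV algebra structure on the loop homology of real Stiefel manifolds}

Assume now that $V\ne S^2$. If $u\ne1$, then $O$ is not empty. Indeed, $O=\emptyset$ implies $n=m+1$, and then $n\ge2m-1$ forces $m=2$. Define elements $c_i\in C$ by
\[
c_i=y_i\quad(i\in E),\qquad c_l=\bar e_{l-1}\quad(l\in O),
\]
except that for the largest $l\in O$ we take $c_l=u\,\bar e_{l-1}$. Consider the matrix $T_{ij}=\{\eta_i,c_j\}$, whose entries lie in $C$. Order $S$ by listing first $E$ and then $O$, each in increasing order.

For $j\in E$ we have $T_{ij}=q_j\eta_i=\delta_{ij}$. For $i,j\in O$, formulas (2-3) and (4-3) give $\{y_i,\bar e_{j-1}\}=\bar e_{j-i}$, and Proposition 5-2 gives $\{y_i,u\}=0$. So $T$ is upper triangular, with diagonal entries $1,\dots,1,u$. In particular
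\[
\det T=u. \tag{6-1}
\]
Let $N=T^{-1}$ and $\xi_i=\sum_jN_{ij}\eta_j$.

\begin{stmt}{Proposition 6-1}
For $i,j\in S$,
\[
\{\xi_i,c_j\}=\delta_{ij},\qquad\{\xi_i,\xi_j\}=\{c_i,c_j\}=0,\qquad\Delta\xi_i=\Delta c_i=0.
\]
\end{stmt}

\begin{proof}
Since $\Delta C=0$ and $\{C,C\}=0$, only the claims on $\{\xi_i,\xi_j\}$ and $\Delta\xi_i$ need proof. By Proposition 5-1(3), $\{\xi_i,\xi_j\}=\sum_lf_l\xi_l$ with $f_l\in C$. Taking the bracket with $c_l$ and using the Jacobi identity gives $f_l=0$.

Applying $\Delta$ to $\eta_i=\sum_jT_{ij}\xi_j$ gives
\[
\Delta\eta_i=\sum_jT_{ij}\,\Delta\xi_j+\sum_{j,l}N_{jl}\{\eta_l,T_{ij}\}.
\]
As $\{\eta_i,\eta_l\}=0$, the Jacobi identity gives $\{\eta_l,T_{ij}\}=\{\eta_i,T_{lj}\}$. By the formula for the derivative of a determinant, the last sum is therefore
\[
\operatorname{tr}\bigl(T^{-1}\{\eta_i,T\}\bigr)=(\det T)^{-1}\{\eta_i,\det T\}.
\]
By (6-1) and Proposition 5-2 this equals $\Delta\eta_i$. So $\sum_jT_{ij}\Delta\xi_j=0$ for all $i$, and $\Delta\xi_j=0$.
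\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\alpha_i,\mu_i,\nu_i$ be the generators of $\mathbb M(i,h_i)$. Define $\Phi:\bigotimes_{i\in S}\mathbb M(i,h_i)\to\HH$ by
\[
(\alpha_i,\mu_i)\mapsto\begin{cases}(\xi_i,c_i)&\text{if }i\in O,\\(c_i,\xi_i)&\text{if }i\in E,\end{cases}
\qquad \nu_i\mapsto\bar z_{ih_i/2}\quad(h_i>2).
\]

We check the relations. For $i\in E$ we have $c_i^{h_i}=y_i^{h_i}=0$. For $i\in O$ we have $\xi_i=\sum N_{ij}y_j$, summed over $j\in O$ with $j\ge i$. Since $h_i$ is a power of $2$ and $jh_i\ge n$ for these $j$, it follows that $\xi_i^{h_i}=0$.

Now let $h_i>2$, so that $n>2m$ and $u=1$. If $i\in O$, then $c_i^2=0$ by (4-3). If $i\in E$, then $\eta_i$ is invariant, so (2-3) gives $T_{il}=0$ for $l\in O$. Hence $\xi_i=\eta_i$, and $\xi_i^2=0$ by Proposition 5-1(4).

Thus $\Phi$ is an algebra map. It commutes with $\Delta$ by Proposition 6-1, together with $\Delta\bar z_j=0$ and $\{\bar z_j,\HH\}=0$.

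The elements $\Phi(\alpha_i)$ generate the same ideal as the $y_i$, $i\in S$. This ideal is $\ker\rho$, and it is nilpotent. For $i\in E$ we have $\rho\xi_i=a_i$, because $\xi_i-\eta_i$ is a combination of the $y_l$ with $l\in O$. Also $\rho c_l=\rho\bar e_{l-1}$ for $l\in O$. So $\rho\Phi$ is onto by Proposition 4-5, and by nilpotence $\Phi$ is onto. Its source and target have the same finite dimension in each degree, by Lemma 4-1(1) and Proposition 4-3. Hence $\Phi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary D]
The complex and quaternionic cases are Corollary C(1) and (2). Let $V=V_{n,m}$. If $n=m+1$, then $V$ is a sphere. If $n=m+2$ is even, Corollary C(4) applies with $\Pi=S^{m+1}\times S^m$.

In all other cases the least odd integer $i\ge m$ satisfies $i\le n-2$. Then $H_i(V;\Z)=\Z/2$ and $H_{i-1}(V;\Z)$ is free, so $H_i(V;R)=R/2R$. This is a free module only if $2$ is invertible or zero in $R$. In the first case use Corollary C(3). In the second, $R$ is an $\F$-algebra, and we extend scalars in Theorem A.
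\end{proof}

\noindent\textbf{Remark.} Theorem A applies to $V_{4,2}=S^2\times S^3$. Over $\F$, the BV algebras $\HH_*(LS^2)$ and $\mathbb M(2,2)$ are thus not isomorphic, but become isomorphic after tensoring with $\HH_*(LS^3)$. The proof shows why. The unit $u$ can be absorbed into a coordinate $c_l$ with $l$ odd, and $S^2$ has no such coordinate.

\end{document}
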